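\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Rodd}{\mathcal R^{odd}}
\newcommand{\Modd}{\mathcal M_m^{3(odd)}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Wigner caustic on shell in all dimensions]{The Wigner caustic on shell in all dimensions\\ and unimodal odd functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58K40, 53D12, 58K25, 58K70, 81Q20}
\keywords{Wigner caustic, Lagrangian singularities, symmetric singularities, unimodal singularities, topological stability}

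\begin{abstract}
We classify the stable singularities of the Wigner caustic on shell of a Lagrangian submanifold $L$ of affine symplectic $2m$-space, for all $m$ and with no assumption of simplicity. An odd function-germ is realized by a stable singularity if and only if its Milnor number is at most $4m$. Stable singularities exist exactly for $m\le4$. They form nine one-parameter families for $m=3$, and correspond to the nonsingular real cubic surfaces for $m=4$. A generic closed $L$ is stable at all points if $m\le2$, and no closed $L$ is if $m\ge3$, but topological stability is generic in every dimension. We also classify the unimodal odd function-germs in any number of variables.
\end{abstract}

\maketitle

\section{Introduction}

In the semiclassical limit, the Wigner function of a pure quantum state is exceptionally large near the midpoints of certain chords of the corresponding Lagrangian submanifold $L\subset\R^{2m}$, namely those whose endpoints have non-transverse tangent spaces. These midpoints form the Wigner caustic of $L$. It was described by Berry \cite{Ber} for curves and by Ozorio de Almeida and Hannay \cite{OH} for tori in $\R^4$. The part produced by short chords contains $L$ and is called the \emph{Wigner caustic on shell}. Its singularities govern the uniform approximations of the Wigner function near $L$.

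Domitrz, Manoel and Rios \cite{DMR} showed that these singularities belong to the theory of odd functions of $m$ variables. They listed the simple odd germs for $m\le2$, proved that there are none for $m\ge3$, and found which of them are realized by stable Wigner caustics. Their realization criterion asks for a certain closed $1$-form, which they exhibited case by case. Craizer, Domitrz and Rios \cite{CDR} extended the classification to improper affine spheres, again for curves and surfaces. We know of no classification for $m\ge3$. The absence of simple germs does not settle that case, because a generating family has $2m$ parameters and may well be versal for a germ with moduli.

Here we determine the stable singularities, and decide when they are generic, for every $m$:

\medskip
\begin{center}\small
\begin{tabular}{c|l|l}
$m$ & stable germs & unstable points of a generic closed $L$\\ \hline
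$1,2$ & the simple germs realized in \cite{DMR} & none\\
$3$ & nine one-parameter families & a nonempty finite set\\
$4$ & one for each nonsingular real cubic surface & a nonempty nowhere dense set\\
$\ge5$ & none & all points
\end{tabular}
\end{center}
\medskip

Section 2 recalls the Wigner caustic on shell and its generating family.

Section 3 concerns odd functions only. We show that the odd codimension is always half the Milnor number $\mu$. We then classify the odd germs of modality one in any number of variables, and give their miniversal deformations (Theorem \ref{unimodal} and Corollary \ref{miniversal}). Such germs exist only in two and three variables. The method and the names are Arnold's \cite{AGV}, although most of the types have higher modality in his lists. For even functions, a classification in low codimension is given in \cite{KL}.

Section 4 treats stable singularities. We prove that the closedness condition of \cite{DMR} is never an obstruction: an odd germ is realizable exactly when $\mu\le4m$ (Theorem \ref{realization}). This leads to lists without repetitions for $m=3$ and $m=4$ (Theorems \ref{three} and \ref{four}), which we interpret through the cubic form of $L$.

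Section 5 treats generic Lagrangian submanifolds. We prove the last column of the table and list the generic types for $m=3$ (Theorems \ref{generic} and \ref{closed}). Since smooth stability fails for $m\ge3$, we then turn to topological stability. We prove that it is generic for every $m$, with finitely many topological types in each dimension (Theorem \ref{topological}); we do not enumerate these types. This is an on-shell analogue of Looijenga's theorem on families of functions \cite{Loo}, and its proof uses the same Thom--Mather strategy.

\section{The Wigner caustic on shell}

Let $L$ be a smooth Lagrangian submanifold of $(\R^{2m},\omega)$ and let $\pi:L\times L\to\R^{2m}$ send a pair of points to their midpoint. The critical points of $\pi$ are the pairs with non-transverse tangent spaces, and they include the diagonal.

\begin{defn}
The germ at $\xi\in L$ of the {\bf Wigner caustic on shell} is the set of critical values of the germ of $\pi$ at $(\xi,\xi)$.
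\end{defn}

A \emph{chart} is a system of affine Darboux coordinates $(p,q)$ in which a piece of $L$ is a graph $p=\nabla S(q)$. By \cite[Theorem 2.11]{DMR}, the caustic has the generating family
\begin{equation}\label{gf}
F(\beta,p,q)=\tfrac12S(q+\beta)-\tfrac12S(q-\beta)-p\cdot\beta=f_q(\beta)-u\cdot\beta,
\end{equation}
where $u=p-\nabla S(q)$ and
$$
f_q(\beta)=\tfrac12S(q+\beta)-\tfrac12S(q-\beta)-\nabla S(q)\cdot\beta .
$$
The points of $L$ over $q+\beta$ and $q-\beta$ identify the set $\{\partial F/\partial\beta=0\}$ with $L\times L$, and its projection to $(p,q)$ with $\pi$. The family $F$ is odd in $\beta$. The Taylor series of $f_q$ consists of the terms of odd degree $\ge3$ in the Taylor series of $S$ at $q$. We call $f_q$ the \emph{odd germ} of $L$ at the point over $q$.

\begin{defn}[\cite{DMR}]
Two families odd in $\beta$ are {\bf fibred $\Rodd$-equivalent} if one is the composition of the other with a diffeomorphism-germ $(\beta,\lambda)\mapsto(\Phi(\beta,\lambda),\Lambda(\lambda))$, where $\Phi$ is odd in $\beta$. Two germs of Wigner caustics on shell are {\bf Lagrangian equivalent} if their generating families are so related.
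\end{defn}

\begin{lem}\label{chart}
The fibred $\Rodd$-equivalence class of $F$ at $\xi$ does not depend on the chart.
\end{lem}

\begin{proof}
Translations and linear changes of $q$ clearly preserve the class. The Lagrangian planes transverse to $T_\xi L$ form a connected set, so it suffices to consider a path of charts centred at $\xi$. Let $F_t$ be their families, regarded as functions of $\beta$ and of a point of $\R^{2m}$. The critical value of $F_t$ at a pair of points of $L$ is half the symplectic area between their chord and $L$, so it does not depend on $t$. Hence $\partial_tF_t$ vanishes on the critical set. The functions $\partial F_t/\partial\beta_i$ have independent differentials, so $\partial_tF_t=\sum v_i\,\partial F_t/\partial\beta_i$. Taking odd parts, we may assume that the $v_i$ are odd in $\beta$. The flow of $-v$ gives the equivalence.
\end{proof}

\section{Singularities of odd functions}

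\subsection{Preliminaries}
Let $\E_m$ be the ring of smooth function-germs at $0\in\R^m$, with maximal ideal $\M$. Let $\E_m^{odd}$ be the space of odd germs and $\Modd$ the subspace of those with no linear part. We write $f\sim g$ if $f$ and $g$ are \emph{$\Rodd$-equivalent}, that is, differ by an odd diffeomorphism-germ. Let $I_f$ be the Jacobian ideal, $Q_f=\E_m/I_f$ the local algebra, and $\mu(f)=\dim Q_f$ the multiplicity, or Milnor number. If $f$ is odd, its partial derivatives are even. Then $Q_f=Q_f^{even}\oplus Q_f^{odd}$, and the tangent space to the orbit of $f$ is $L\Rodd f=I_f\cap\E_m^{odd}$. The \emph{odd codimension} of $f$ is $\dim Q_f^{odd}$.

We use the following standard facts; see \cite[\S3.1]{DMR} and \cite[\S\S6, 8]{AGV}.
\begin{itemize}
\item An odd deformation of $f$ is $\Rodd$-versal if and only if its initial velocities span $Q_f^{odd}$. Versal deformations of equivalent germs, with the same number of parameters, are fibred $\Rodd$-equivalent.
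\item (Homotopy method.) If $f_t$ is a path of odd germs and $\partial_tf_t\in I_{f_t}$, smoothly in $t$, then all the $f_t$ are equivalent.
\item If $\mu=\mu(f)<\infty$, then $\M^\mu\subset I_f$ and $f$ is determined up to $\sim$ by its $(\mu+1)$-jet.
\end{itemize}

The next lemma is close in spirit to Wall's description of the local algebra of an invariant function \cite{Wall}.

\begin{lem}\label{half}
Let $f\in\Modd$. Its odd codimension is $\mu(f)/2$. Moreover $\mu(f)\ge2^m$, with equality if and only if the cubic part of $f$ defines a nonsingular complex projective hypersurface.
\end{lem}

\begin{proof}
If $Q_f^{odd}$ has finite dimension, Nakayama's lemma puts all odd monomials of large degree in $I_f$, so $\mu<\infty$. We may therefore assume that $\mu<\infty$ and that $f$ is a polynomial. The ring $\mathcal O$ of holomorphic germs is a free module of rank $\mu$ over $\mathbb C\{\partial_1f,\dots,\partial_mf\}$. This subring consists of even germs. Hence $\mathcal O^{even}$ and $\mathcal O^{odd}$ are direct summands, and are free of ranks $\dim Q_f^{even}$ and $\dim Q_f^{odd}$. Multiplication by $x_1$ embeds each of them in the other, so the ranks are equal.

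The intersection multiplicity of $m$ hypersurfaces is at least the product of their multiplicities, with equality exactly when their projective tangent cones have no common point \cite[Corollary 12.4]{Ful}. Applied to the hypersurfaces $\partial_if=0$, this gives the second assertion.
\end{proof}

Give the variables positive weights $w_1,\dots,w_m$, and let $f_0$ be quasi-homogeneous of weight $1$. Suppose that $\mu(f_0)<\infty$ and that $f=f_0+{}$terms of weight $>1$. Then, by \cite[\S12]{AGV}, $\mu(f)=\prod(1/w_i-1)$, a monomial basis of $Q_{f_0}$ is also a basis of $Q_f$, and the highest weight in $Q_{f_0}$ is $\sum(1-2w_i)$. The following odd version of Arnold's reduction allows $\mu(f_0)=\infty$.

\begin{lem}\label{reduce}
Let $f=f_0+{}$terms of weight $>1$ be odd, with $\mu(f)<\infty$. Let $e_1,e_2,\dots$ be odd quasi-homogeneous polynomials of weights $>1$ which span, modulo $I_{f_0}$, the odd polynomials of weight $>1$. Then $f$ is equivalent to a finite sum $f_0+\sum c_je_j$.
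\end{lem}

\begin{proof}
We treat the weights $d>1$ in increasing order. Write the part of weight $d$ as $\sum c_je_j+\sum v_i\partial_if_0$, with $v_i$ of weight $w_i+d-1$. Taking odd parts, we may assume that the $v_i$ are odd. The odd substitution $x_i\mapsto x_i-v_i$ removes the second sum and otherwise changes only terms of weight $>d$. After finitely many steps the remainder lies in $\M^{\mu+2}$ and can be dropped.
\end{proof}

For fixed $f_0$, this procedure makes each $c_j$ a polynomial in the Taylor coefficients of $f$.

\begin{defn}
Let $V^k$ be the space of odd polynomials of degree $\le k$, and let $V_0^k$ consist of those with no linear part. The {\bf modality} of $f\in\Modd$, with $\mu(f)<\infty$, is the least $s$ such that, for large $k$, a neighbourhood of $j^kf$ in $V_0^k$ is covered by finitely many semialgebraic $s$-parameter families of orbits. The germ is {\bf simple} if $s=0$ and {\bf unimodal} if $s=1$.
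\end{defn}

\begin{lem}\label{lower}
Let $f_0\in\Modd$ be quasi-homogeneous of weight $1$ and of finite multiplicity. Suppose that a monomial basis of $Q_{f_0}$ contains $s$ odd monomials $e_1,\dots,e_s$ of weight $\ge1$. If $f\in\Modd$ has finite multiplicity and all its terms have weight $\ge1$, then $f$ has modality at least $s$, and $\mu(f)\ge\mu(f_0)$.
\end{lem}

\begin{proof}
The quasi-homogeneous polynomials of weight $1$ whose local algebra has the given basis form a Zariski open set. It contains $f_0$, so it contains the part of weight $1$ of $f+tf_0$ for all but finitely many $t$. Fix a small such $t$. For small $\tau$, the germ $g_\tau=f+tf_0+\sum\tau_ie_i$ has multiplicity $\mu(f_0)$, and the $e_i$ are independent in $Q_{g_\tau}$. Thus no nonzero tangent vector of the family $\{g_\tau\}$ is tangent to an orbit, and each orbit meets the family in a finite set. This $s$-dimensional family therefore cannot be covered by finitely many families of orbits with fewer parameters. The inequality follows from the semicontinuity of $\mu$.
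\end{proof}

\subsection{Unimodal odd function-germs and their odd deformations}
We denote the variables by $x,y,z$ and put $w=y+iz$.

\begin{thm}\label{unimodal}
A germ in $\Modd$ of finite multiplicity is unimodal if and only if $m=2$ or $m=3$ and it is $\Rodd$-equivalent to a normal form in Table \ref{list}. For every $m$ the modality is at least $2^{m-1}-m$.
\end{thm}

\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|c|l}
$m$ & type & normal form & $\mu$ & deformation terms\\ \hline
$2$ & $J_{3,0}^\pm$ & $x^3+ax^2y^3\pm xy^6$, \ $a^2\ne\pm4$ & $16$ & $y^3,y^5,y^7,xy^2,xy^4$\\
& $J_{3,n-9}$ & $x^3+x^2y^3+ay^n$, \ $a\ne0$ & $n+7$ & $y^3,y^5,\dots,y^{n-2},xy^2,xy^4$\\
& $E_{20}$ & $x^3+y^{11}+axy^8$ & $20$ & $y^3,y^5,y^7,y^9,xy^2,xy^4,xy^6$\\
& $J_{4,0}^\pm$ & $x^3\pm xy^8+ay^{13}$ & $22$ & $y^3,y^5,\dots,y^{11},xy^2,xy^4,xy^6$\\
& $E_{24}$ & $x^3+y^{13}+axy^{10}$ & $24$ & $y^3,y^5,\dots,y^{11},xy^2,xy^4,xy^6,xy^8$\\ \hline
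$3$ & $P_8$ & $x^3+y^3+z^3+axyz$, \ $a\ne-3$ & $8$ & none\\
& $T_{p,q,r}$ & $x^p+y^q+z^r+axyz$, \ $a\ne0$ & $p+q+r-1$ & $x^i,\ y^j,\ z^l$\\
& $\tilde T_{p,q,q}$ & $x^p+\re w^q+ax|w|^2$, \ $a\ne0$ & $p+2q-1$ & $x^i,\ \re w^j,\ \im w^j$\\
& $Q_{12}^\pm$ & $x^3+yz^2\pm y^5+axy^4$ & $12$ & $y^3,xy^2$\\
& $Q_{2,0}^\pm$ & $x^3+yz^2\pm xy^4+ay^7$ & $14$ & $y^3,y^5,xy^2$\\
& $Q_{16}^\pm$ & $x^3+yz^2\pm y^7+axy^6$ & $16$ & $y^3,y^5,xy^2,xy^4$\\
& $S_{1,0}^\pm$ & $x^2z+yz^2\pm y^5+azy^4$ & $14$ & $y^3,xy^2,zy^2$\\
& $S_{16}$ & $x^2z+yz^2+xy^4+ay^7$ & $16$ & $y^3,y^5,xy^2,zy^2$\\
& $U_{16}^\pm$ & $x^2y\pm y^3+z^5+ay^2z^3$ & $16$ & $z^3,xz^2,yz^2,y^2z$
\end{tabular}
\medskip
\caption{Unimodal odd germs. The exponents $n,p,q,r,i,j,l$ are odd, with $n\ge11$, $3\le i<p$, $3\le j<q$ and $3\le l<r$. The indices of $T$ and $\tilde T$ are at least $3$ and not all equal to $3$.}\label{list}
\end{table}

\begin{proof}
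Lemma \ref{lower} with $f_0=\sum x_i^3$ gives the bound $2^{m-1}-m$, which is the number of square-free monomials of odd degree $\ge3$. This excludes $m\ge4$. For $m=1$ all germs of finite multiplicity are simple \cite[Theorem 3.15]{DMR}.

For $m=2,3$ we use two auxiliary tables. In each row of the first, the relations $\partial_if_0=0$ show that the listed monomials span $Q_{f_0}$. Their number is $\prod(1/w_i-1)$, so they form a basis.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
type & $f_0$ & weights & basis of $Q_{f_0}$\\ \hline
$E_{20}$ & $x^3+y^{11}$ & $\frac13,\frac1{11}$ & $y^j,xy^j\ (j\le9)$\\
$J_{4,0}^\pm$ & $x^3\pm xy^8$ & $\frac13,\frac1{12}$ & $y^j\ (j\le14),\ xy^j\ (j\le6)$\\
$E_{24}$ & $x^3+y^{13}$ & $\frac13,\frac1{13}$ & $y^j,xy^j\ (j\le11)$\\
$Q_{12}^\pm$ & $x^3+yz^2\pm y^5$ & $\frac13,\frac15,\frac25$ & $y^j,xy^j\ (j\le4),\ z,\ xz$\\
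$Q_{2,0}^\pm$ & $x^3+yz^2\pm xy^4$ & $\frac13,\frac16,\frac5{12}$ & $y^j\ (j\le7),\ xy^j\ (j\le3),\ z,\ xz$\\
$Q_{16}^\pm$ & $x^3+yz^2\pm y^7$ & $\frac13,\frac17,\frac37$ & $y^j,xy^j\ (j\le6),\ z,\ xz$\\
$S_{1,0}^\pm$ & $x^2z+yz^2\pm y^5$ & $\frac3{10},\frac15,\frac25$ & $y^j,zy^j\ (j\le4),\ xy^j\ (j\le3)$\\
$S_{16}$ & $x^2z+yz^2+xy^4$ & $\frac5{17},\frac3{17},\frac7{17}$ & $y^j\ (j\le7),\ xy^j,zy^j\ (j\le3)$\\
$U_{16}^\pm$ & $x^2y\pm y^3+z^5$ & $\frac13,\frac13,\frac15$ & $z^j,xz^j,yz^j,y^2z^j\ (j\le3)$
\end{tabular}
\end{center}
Exactly one monomial in each row is odd and has weight $\ge1$. Its weight is $>1$, and it is the monomial multiplied by $a$ in Table \ref{list}. By Lemma \ref{reduce}, every odd germ $f_0+{}$terms of weight $>1$ has the corresponding normal form.

The second table gives six instances of Lemma \ref{lower} with $s=2$.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
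\begin{tabular}{c|l|l|l|c}
case & $f_0$ & weights & $e_1,e_2$ & $\mu(f_0)$\\ \hline
(i) & $x^5+y^5$ & $\frac15,\frac15$ & $x^3y^2,\ x^2y^3$ & $16$\\
(ii) & $x^3+y^{15}$ & $\frac13,\frac1{15}$ & $xy^{10},\ xy^{12}$ & $28$\\
(iii) & $x^3+yz^2+y^9$ & $\frac13,\frac19,\frac49$ & $xy^6,\ xy^8$ & $20$\\
(iv) & $x^2z+yz^2+y^7$ & $\frac27,\frac17,\frac37$ & $zy^4,\ zy^6$ & $20$\\
(v) & $x^3+xz^4+y^3$ & $\frac13,\frac13,\frac16$ & $yz^4,\ yz^6$ & $20$\\
(vi) & $x^2y+y^5+z^5$ & $\frac25,\frac15,\frac15$ & $y^3z^2,\ y^2z^3$ & $24$
\end{tabular}
\end{center}
We say that $f$ is \emph{in} one of these cases if, in suitable odd coordinates, all its terms have weight $\ge1$ for the given weights. Its modality is then at least $2$.

\smallskip
\emph{Two variables.} If $j^3f=0$, we are in case (i). If $j^3f$ is not a cube, $f$ is of simple type $D_{2k/2}^\pm$ \cite[Theorem 3.17]{DMR}. Otherwise we may take $j^3f=x^3$, and Lemma \ref{reduce} with equal weights gives
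$$f\sim x^3+xA(y)+B(y).$$
Consider the first monomial that occurs in $xA+B$ from the list
$$y^5,\quad xy^4,\quad y^7,\quad (xy^6\text{ or }y^9),\quad y^{11},\quad xy^8,\quad y^{13}.$$
The first three give the simple types $E_{8/2}$, $J_{10/2}^\pm$, $E_{12/2}$ of \cite{DMR}. After rescaling $y$, the last three give $E_{20}$, $J_{4,0}^\pm$, $E_{24}$. If none occurs, we are in case (ii).

In the remaining case take the weights $\frac13,\frac19$. The part $f_0$ of weight $1$ is a real cubic form in $x$ and $y^3$ which is not a cube. We use a substitution $x\mapsto x+cy^3$ and rescale $y$. If the three roots are distinct, this gives $f_0=x^3+ax^2y^3\pm xy^6$. Odd monomials of weight $>1$ have weight at least $\frac{11}9$, while the highest weight in $Q_{f_0}$ is $\frac{10}9$. Hence $f\sim f_0$, of type $J_{3,0}^\pm$.

If there is a double root, we get $f_0=x^3+x^2y^3$, and $I_{f_0}$ contains $x^3$, $x^2y^2$ and $xy^5$. By Lemma \ref{reduce} we may take $f=f_0+B(y)$. Since $\mu<\infty$, we have $B=ay^n+\cdots$ with $a\ne0$ and $n\ge11$. Now
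$$(3x+2y^3)f_y-3xy^2f_x=(3x+2y^3)B',\qquad xf_y\equiv\tfrac43xy^8+xB'\pmod{f_x}.$$
So $I_f$ contains $(3x+2y^3)y^{n-1}$ and $xy^8$, and therefore $y^{n+2}$. The homotopy method removes the higher terms of $B$, giving $J_{3,n-9}$. Its multiplicity is $(n-1)+8$, the sum of the intersection numbers of $f_y$ with the two factors of $f_x=x(3x+2y^3)$.

\smallskip
\emph{Three variables.} We use the classical list of real ternary cubic forms (see \cite{Ban}). If $j^3f$ is nonsingular, it is linearly equivalent to the normal form $P_8$ for exactly one $a\ne-3$ \cite{BM}. The highest degree in its local algebra is $3$, so $f\sim j^3f$.

Suppose that $j^3f$ is singular and has only nodes. It is then linearly equivalent to
$$xyz+\epsilon_1x^3+\epsilon_2y^3+\epsilon_3z^3\ \ (\epsilon_1\epsilon_2\epsilon_3=0)\quad\text{or}\quad x|w|^2+\epsilon_1x^3+\epsilon_2\re w^3\ \ (\epsilon_1\epsilon_2=0).$$
In the complex coordinates $x,w,\bar w$ the second form has the shape of the first. Membership in an ideal can be tested after complexification, so the following computation covers both.

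Say $\epsilon_3=0$. The Jacobian ideal of the cubic contains $xy$, hence $y^2z$ and $x^2z$, hence $yz^2$ and $xz^2$. By Lemma \ref{reduce} we may take $f=xyz+A(x)+B(y)+C(z)$. Since $\mu<\infty$, these polynomials have finite orders $p,q,r$, and $p+q+r>9$. Write $\doteq$ for equality in $Q_f$ up to a unit. Then $yz\doteq x^{p-1}$, $xz\doteq y^{q-1}$ and $xy\doteq z^{r-1}$, so
$$x^2y\doteq xz^{r-1}\doteq y^{q-1}z^{r-2}\doteq x^2y\cdot x^{p-3}y^{q-3}z^{r-3}.$$
The last factor lies in $\M$, so $x^2y=0$ in $Q_f$. By symmetry, and since $x^{p+1}\doteq x^2yz$,
\begin{equation}\label{Trel}
x^2y,\ x^2z,\ y^2x,\ y^2z,\ z^2x,\ z^2y,\ x^{p+1},\ y^{q+1},\ z^{r+1}\in I_f.
\end{equation}
The homotopy method now removes all but the lowest terms of $A,B,C$. Rescaling $x,y,z$, or $x$ and $w$, gives $T_{p,q,r}$ or $\tilde T_{p,q,q}$. The multiplicity is $p+q+r-1$ \cite[\S15]{AGV}. Hence the spanning set formed by $1$, $xyz$ and the positive powers below $x^p,y^q,z^r$ is a basis of $Q_f$.

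If $j^3f=x^3+yz^2$ (a cuspidal cubic), Lemma \ref{reduce} gives $f\sim j^3f+xA(y)+B(y)$. The first of $y^5,xy^4,y^7$ that occurs gives, after rescaling, $Q_{12}^\pm$, $Q_{2,0}^\pm$ or $Q_{16}^\pm$. If none occurs, we are in case (iii).

If $j^3f=x^2z+yz^2$ (a conic and a tangent), then $f\sim j^3f+A(y)+xB(y)+zC(y)$. The first of $y^5,xy^4$ that occurs gives $S_{1,0}^\pm$ or $S_{16}$. If neither occurs, we are in case (iv).

If $j^3f=x^2y\pm y^3$ (three concurrent lines), we get $U_{16}^\pm$ when $z^5$ occurs, and case (v) otherwise. The remaining $3$-jets $x^2y$, $x^3$ and $0$ are in case (vi).

\smallskip
\emph{The modality of the listed germs.} It is at least $1$ by Lemma \ref{lower}, with $f_0=x^3+y^9$ or $x^3+y^3+z^3$. Table \ref{list} contains only finitely many families below any given multiplicity, and so does the list of simple germs. It therefore suffices to show that all germs near a listed one are listed or simple.

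For $m=2$, nearby $3$-jets are nonzero. Where they are cubes, the coefficients of $A$ and $B$ depend continuously on the jet, so case (ii) is avoided. For $m=3$, the cubics with at most nodes form an open set. The other listed germs have $\mu\le16$, while all unlisted germs have $\mu\ge20$.
\end{proof}

\begin{cor}\label{miniversal}
An $\Rodd$-miniversal deformation of a germ in Table \ref{list} is obtained by varying $a$, adding a linear form, and adding a linear combination of the deformation terms.
\end{cor}

\begin{proof}
The number of parameters is $\mu/2$, so it suffices to see that the initial velocities span $Q_f^{odd}$. Bases were found above for all types except $P_8$ and $J_{3,*}$.

For $P_8$, the relations give $x^3=-\frac a3xyz$ and $(1+a^3/27)x^2y=0$, together with their permutations. For $J_{3,0}^\pm$, the relations $yf_x$, $xf_x$, $y^3f_x$, $yf_y$ eliminate $x^2y$, $x^3$, $y^9$, $xy^6$. For $J_{3,n-9}$ we use $3x^2=-2xy^3$, $2xy^5=nay^{n-1}$ and $y^{n+2}=0$.
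\end{proof}

\section{Stable singularities of the Wigner caustic on shell}

\begin{defn}[\cite{DMR}]
A germ of the Wigner caustic on shell is {\bf stable} if its generating family is an $\Rodd$-versal deformation.
\end{defn}

Take a chart centred at $\xi$ with $S\in\M^3$, and let $S^-$ and $S^+$ be the odd and even parts of $S$. The odd germ at $\xi$ is $f=S^-$, and $\partial f_q/\partial q_i=\partial_iS^+$ at $q=0$. So the germ is stable if and only if
\begin{equation}\label{crit}
\Modd=L\Rodd f+\R\{\partial_1S^+,\dots,\partial_mS^+\}
\end{equation}
\cite[Corollary 4.4]{DMR}. This says that $q\mapsto f_q$ is transverse to the orbit of $f$. By the uniqueness of versal deformations, two stable germs are Lagrangian equivalent if and only if their odd germs are $\Rodd$-equivalent.

Perturbing $L$ produces only rather special perturbations of $F$, so versality might seem a stronger requirement than the geometry calls for. It is not. Say that the germ at $\xi$ \emph{persists} if, for every neighbourhood of $\xi$, each Lagrangian submanifold sufficiently $C^\infty$-close to $L$ has an equivalent germ at some point of that neighbourhood.

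\begin{prop}
A germ of the Wigner caustic on shell is stable if and only if it persists under Lagrangian equivalence.
\end{prop}

\begin{proof}
A stable germ has a finitely determined $f$, and a transverse intersection of $q\mapsto j^kf_q$ with the orbit of $j^kf$ survives perturbation. So the germ persists.

Conversely, suppose that it persists, and fix $k$. By Thom's transversality theorem there is $\tilde S$ arbitrarily close to $S$ for which $q\mapsto j^k\tilde f_q$ is transverse to the orbit of $j^kf$. Thus $F$ is equivalent to a family whose initial velocities span the odd part of the local algebra modulo $\M^{k+1}$. Then $F$ has the same property, for every $k$. By Nakayama's lemma $\mu(f)<\infty$, and a large $k$ gives versality.
\end{proof}

The dimension count in the next proof is familiar from the theory of $1$-generic matrices \cite{Eis}.

\begin{thm}\label{realization}
A germ $f\in\Modd$ is the odd germ of a Lagrangian submanifold with stable Wigner caustic on shell if and only if $\mu(f)\le4m$. In that case the jets of even germs $S^+\in\M^4$ for which \eqref{crit} fails form a set of codimension at least $2m+1-\mu(f)/2$.
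\end{thm}

\begin{proof}
By Lemma \ref{half}, $L\Rodd f$ has codimension $r=\mu/2-m$ in $\Modd$. So \eqref{crit} requires $r\le m$, that is, $\mu\le4m$. If $r=0$ there is nothing more to prove.

Let $1\le r\le m$. The linear forms on $\Modd$ that vanish on $L\Rodd f$ depend on a finite jet. They can be written as $h\mapsto(P(\partial)h)(0)$, where $P$ runs over an $r$-dimensional space of odd polynomials with no linear part. Condition \eqref{crit} fails exactly when some $P\ne0$ in this space satisfies
$$\big(\partial_iP(\partial)S^+\big)(0)=0,\qquad i=1,\dots,m.$$
The operators $\partial_1P(\partial),\dots,\partial_mP(\partial)$ are linearly independent, because a polynomial ring has no zero divisors. They contain only terms of even order $\ge4$. So, for fixed $P$, these are $m$ independent linear conditions on the jet of $S^+$. Up to scale, $P$ depends on $r-1$ parameters. The failing jets therefore form a semialgebraic set of codimension at least $m-r+1\ge1$. Choose $S^+$ outside it and put $S=f+S^+$.
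\end{proof}

\begin{cor}\label{range}
Stable germs of the Wigner caustic on shell exist if and only if $m\le4$. For $m=1$ they are $A_{2/2}$ and $A_{4/2}$. For $m=2$ they are $D_{4/2}^\pm$, $D_{6/2}^\pm$, $D_{8/2}^\pm$ and $E_{8/2}$.
\end{cor}

\begin{proof}
The least value of $\mu$ is $2^m$, and $2^m\le4m$ exactly for $m\le4$. For $m=1$ the germs are $x^3$ and $x^5$. For $m=2$, the proof of Theorem \ref{unimodal} shows that all other germs have $\mu\ge10$.
\end{proof}

\subsection{The Wigner caustic on shell of a Lagrangian threefold}
We write $\beta=(x,y,z)$ and $w=y+iz$.

\begin{thm}\label{three}
For $m=3$, every stable germ of the Wigner caustic on shell is Lagrangian equivalent to exactly one of the germs generated by $G+p\cdot\beta$, with $G$ as follows. All of them occur.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
P_8: & x^3+y^3+z^3+(a+q_1)xyz, & a\ne-3,\\
T_{3,3,5}: & x^3+y^3+z^5+(a+q_1)xyz+q_2z^3, & a\ne0,\\
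\tilde T_{5,3,3}: & x^5+\re w^3+(a+q_1)x|w|^2+q_2x^3, & a\ne0,\\
T_{3,3,7}: & x^3+y^3+z^7+(a+q_1)xyz+q_2z^3+q_3z^5, & a\ne0,\\
\tilde T_{7,3,3}: & x^7+\re w^3+(a+q_1)x|w|^2+q_2x^3+q_3x^5, & a\ne0,\\
T_{3,5,5}: & x^3+y^5+z^5+(a+q_1)xyz+q_2y^3+q_3z^3, & a\ne0,\\
\tilde T_{3,5,5}: & x^3+\re w^5+(a+q_1)x|w|^2+q_2\re w^3+q_3\im w^3, & a\ne0,\\
Q_{12}^\pm: & x^3+yz^2\pm y^5+(a+q_1)xy^4+q_2y^3+q_3xy^2, & a\in\R.
\end{array}
$$
\end{thm}

\begin{proof}
By the proof of Theorem \ref{unimodal}, these types are all the germs with $\mu\le12$. Theorem \ref{realization} and Corollary \ref{miniversal} then give everything except uniqueness. Different rows are distinguished by $\mu$ and by the real type of the cubic part. For $P_8$, uniqueness of $a$ is the theorem of \cite{BM} quoted above. For the other rows, let $f^a$ be the normal form and suppose that $f^a\circ\Phi=f^{a'}$ with $\Phi$ odd. The linear part of $\Phi$ relates the two cubic parts.

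In the rows $T$ and $\tilde T$, let $(x_1,x_2,x_3)$ be $(x,y,z)$ or $(x,w,\bar w)$. The triangle $x_1x_2x_3=0$ is determined by the complex cubic curve. For an irreducible nodal curve it consists of the two tangents at the node and the line through the flexes. For a conic and a line it consists of that line and the tangents to the conic at the two nodes. Hence $\Phi_i=\lambda_ix_{\sigma(i)}+{}$terms of degree $\ge3$, for some permutation $\sigma$.

In each of these rows the exponents take two values, $3$ and $n$. Comparison of the cubic parts shows that $\sigma$ preserves the exponents, that $\lambda_i^3=1$ if $x_i$ has exponent $3$, and that $a'=a\lambda_1\lambda_2\lambda_3$. Now let $x_i$ have exponent $n$. The relations $x_j\partial_jf^a=0$ show that $f^a=\kappa x_i^n\ne0$ in $Q_{f^a}$, where the constant $\kappa$ depends on neither $a$ nor $i$. By \eqref{Trel}, $\M^{n+1}$ vanishes in both local algebras. So the isomorphism $\Phi^*$ sends $x_i^n$ to $\lambda_i^nx_{\sigma(i)}^n$, and it sends $f^a$ to $f^{a'}$. Hence $\lambda_i^n=1$.

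Every $\lambda_i$ is thus a root of unity of odd order. In the rows $T$ they are real, so they equal $1$. In the rows $\tilde T$ we have $\lambda_1=1$ and $\lambda_3=\bar\lambda_2$. In both cases $a'=a$.

For $Q_{12}^\pm$ we allow the two signs to differ. The linear part of $\Phi$ fixes the cusp, the flex and their tangents, so it is $(x,\lambda^{-2}y,\lambda z)$. For the weights $\frac13,\frac15,\frac25$, the nonlinear terms of $\Phi$ have weight at least $\frac35$. They therefore affect only terms of $f^a\circ\Phi$ of weight at least $\frac65$. The monomials $y^5$ and $xy^4$ have weights $1$ and $\frac{17}{15}$. Comparing their coefficients, we find that the signs agree, $\lambda^{10}=1$ and $a'=a\lambda^{-8}=a$.
\end{proof}

\subsection{The Wigner caustic on shell of a Lagrangian fourfold}

\begin{thm}\label{four}
For $m=4$, the Lagrangian equivalence classes of stable germs of the Wigner caustic on shell correspond bijectively to the real projective equivalence classes of nonsingular real cubic surfaces. The class corresponding to $\{C=0\}$ is generated by
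$$C(\beta)+\sum_{i=1}^4q_ie_i(\beta)+p\cdot\beta,$$
where $e_1,\dots,e_4$ are cubic forms giving a basis of the part of degree $3$ of $Q_C$.
\end{thm}

\begin{proof}
By Theorem \ref{realization} and Lemma \ref{half}, $f$ is realizable if and only if its cubic part $C$ is nonsingular. The Poincar\'e polynomial of $Q_C$ is then $(1+t)^4$. So $f\sim C$ by Lemma \ref{reduce}, and the displayed family is versal. Two cubic forms are $\Rodd$-equivalent if and only if they are linearly equivalent. Since the degree is odd, this is the same as real projective equivalence of the surfaces.
\end{proof}

\subsection{Geometric interpretation}
Let $C_\xi$ be the cubic part of the odd germ at $\xi$. By Lemma \ref{chart}, its linear equivalence class is an affine-symplectic invariant of $L$ at $\xi$.

\begin{cor}\label{geom}
Let $m=3$. If $C_\xi$ is nonsingular, the germ at $\xi$ is stable if and only if $\xi$ is a regular point of the function on $L$ given by the Hesse parameter $a$ of the cubic form. If $C_\xi$ is singular and the germ is stable, then the cubic curve is irreducible or consists of a conic and a transverse line.

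Let $m=4$. The germ at $\xi$ is stable if and only if $C_\xi$ is nonsingular and the family of cubic forms of $L$ is transverse at $\xi$ to the $GL_4(\R)$-orbit of $C_\xi$.
\end{cor}

\begin{proof}
If $m\le4$ and $C_\xi$ is nonsingular, then $\M^5\subset I_f$. So \eqref{crit} involves only cubic terms, and it expresses transversality to the $GL_m(\R)$-orbit. For $m=3$ the Hesse parameter is a coordinate transverse to the orbits. The other assertions follow from Theorems \ref{three} and \ref{four}.
\end{proof}

For example, $S=q_1^3+q_2^3+q_3^3+q_1^2q_2q_3$ and $S=q_1^3+q_2^3+q_3^3+q_4^3+q_1q_2q_3q_4$ give stable germs at the origin.

\section{Generic singularities of the Wigner caustic on shell}

In this section $L$ is closed, that is, compact without boundary. A property is \emph{generic} if it holds on a $C^\infty$-open and dense set of such $L$.

We use transversality as follows. Cover $L$ by finitely many compact sets, each contained in a chart. Adding to $S$ a small function supported in a chart gives a nearby Lagrangian submanifold. Consider the map that sends $q$ to the Taylor coefficients of $S$ at $q$ of degrees $3$ to $k$, and fix a closed Whitney stratified subset of its target. By Thom's theorem, this map is transverse to all the strata, on each of the compact sets, for an open dense set of Lagrangian submanifolds near $L$.

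\subsection{Smooth stability}

\begin{thm}\label{generic}
For a generic closed $L$, the Wigner caustic on shell is stable at all points if $m\le2$, outside a finite set if $m=3$, and outside a closed nowhere dense set if $m=4$. For $m=3$ the only types that occur are those of Theorem \ref{three} and, at finitely many points,
$$T_{3,3,9},\quad T_{3,5,7},\quad T_{5,5,5},\quad \tilde T_{9,3,3},\quad \tilde T_{5,5,5},\quad Q_{2,0}^\pm,\quad S_{1,0}^\pm.$$
\end{thm}

\begin{proof}
For large $k$, instability is a semialgebraic condition on the $k$-jet of $S$. We bound its codimension, and the theorem then follows by transversality. Put $r=\mu/2-m$, the codimension of an orbit in $V_0^k$. In the reductions of Section 3, the vanishing of each successive coefficient is one further independent condition.

Let $m\le2$. The jets with $\mu>4m$ have codimension $m+1$. Indeed, for $m=1$ the terms of degrees $3$ and $5$ must vanish. For $m=2$, either $j^3f=0$, or $j^3f=x^3$ and $y^5$ is absent, or $j^3f=x^2y$ and both $y^5$ and $y^7$ are absent after reduction. Over each of the finitely many other orbits, Theorem \ref{realization} shows that the unstable jets have total codimension at least $r+(m-r+1)$. So a generic $L$ avoids them all.

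Let $m=3$. The jets with $\mu\ge16$ have codimension at least $4$. For nodal cubics, the orders $p,q,r$ in the series $T$ impose $(p+q+r-9)/2\ge4$ conditions. For cuspidal cubics there are $2+2$ conditions, for a conic and a tangent there are $3+1$, and the remaining cubics already have codimension at least $4$. The germs with $\mu\le14$ form finitely many one-parameter families of orbits, each of codimension at least $\mu/2-4$. Those with $\mu=14$ are the types displayed, and have codimension at least $3$. Over the others, the unstable jets have total codimension at least $(r-1)+(3-r+1)=3$.

Let $m=4$. Singular cubic forms have codimension $1$. Over the nonsingular ones, the unstable jets have positive codimension by Theorem \ref{realization}.
\end{proof}

The exceptional sets for $m=3,4$ can never be removed.

\begin{thm}\label{closed}
If $m\ge3$, every closed Lagrangian submanifold of $\R^{2m}$ has a point at which the Wigner caustic on shell is not stable.
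\end{thm}

\begin{proof}
For $m\ge5$ this is Corollary \ref{range}. Suppose that $m=3$ or $4$ and that $L$ is stable everywhere.

Let $m=3$, and let $Y\subset L$ be the compact set on which the multiplicity of the odd germ is largest. Near $\xi\in Y$ use the normal form of Theorem \ref{three}. A fibred equivalence preserves $\beta=0$, so it identifies $L$ with $\{p=0\}$.

We claim that the multiplicity at $\beta=0$ drops as soon as one of the terms of $G$ containing $q_2$ or $q_3$ is nonzero. In the rows $T$ and $\tilde T$, an exponent decreases, and if all the exponents become $3$ the cubic is nonsingular for small $q$. In the row $Q_{12}^\pm$, the cubic $yz^2+x^3+q_3xy^2+q_2y^3$ is nonsingular or has one node, close to $(0:1:0)$. In the second case the quintic part does not vanish at the node. The Jacobian ideal of the cubic does vanish there, so the reduction gives $T_{3,3,5}$ or $\tilde T_{5,3,3}$. This proves the claim.

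Thus, near $\xi$, the set $Y$ is a submanifold along which the type is constant and the modulus is $a+q_1$. By the uniqueness in Theorem \ref{three}, the modulus is a well-defined function on $Y$. It is continuous and has no local maximum, which contradicts compactness.

Let $m=4$, and let $\mathcal U$ be the set of real cubic surfaces whose complex singularities are at most nodes. Its complement in $\R\mathbb P^{19}$ has codimension at least $2$, so $\mathcal U$ is connected. These surfaces are stable in the sense of invariant theory, so $PGL_4(\R)$ acts properly on $\mathcal U$ \cite[Corollary 2.5 and \S4.2]{MFK}. Let $Z\subset\mathcal U$ be the set of surfaces equivalent to $\{C_\xi=0\}$ for some $\xi\in L$. It is open by Corollary \ref{geom}. It is closed because $L$ is compact and the action is proper. Hence $Z=\mathcal U$. But $\mathcal U$ contains singular surfaces and $Z$ does not.
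\end{proof}

\subsection{Topological stability}

\begin{defn}
The germs of the Wigner caustic on shell at $\xi\in L$ and $\tilde\xi\in\tilde L$ are {\bf topologically equivalent} if there are homeomorphism-germs
$$h:(L\times L,(\xi,\xi))\to(\tilde L\times\tilde L,(\tilde\xi,\tilde\xi)),\qquad H:(\R^{2m},\xi)\to(\R^{2m},\tilde\xi)$$
such that $H\circ\pi=\tilde\pi\circ h$, and $h$ commutes with the exchange of the factors and maps the critical set of $\pi$ onto that of $\tilde\pi$. A germ is {\bf topologically stable} if it persists under this equivalence.
\end{defn}

In particular, $H$ maps $L$ to $\tilde L$ and caustic to caustic. Lagrangian equivalence implies topological equivalence.

\begin{thm}\label{topological}
For every $m$ there is a finite list of topological types with the following property. For a generic closed Lagrangian submanifold of $\R^{2m}$, every germ of the Wigner caustic on shell is topologically stable and belongs to the list.
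\end{thm}

\begin{proof}
\emph{Step 1: a bound for the multiplicity.} We follow Tougeron's classical argument. For odd $l$, the condition $\mu(f)\ge l$ is equivalent to $\dim\E_m/(I_f+\M^l)\ge l$. It therefore depends only on the $l$-jet, and defines an algebraic set $B_l\subset V_0^l$. Every $P\in V_0^l$ has an extension $P+t\sum\beta_i^{l+2}$ of finite multiplicity, by semicontinuity for large $t$. So, for large $l'$, the set $B_{l'}$ meets the preimage of each irreducible component of $B_l$ in a proper algebraic subset. Hence the codimension of $B_l$ tends to infinity.

Fix $N$ such that $B_N$ has codimension greater than $m$. Put $k=2N+1$, $V=V^k$ and $W=\{P\in V_0^k:\mu(P)<N\}$.

\smallskip
\emph{Step 2: a stratification.} Let $\mathcal C$ be the set of pairs $(\beta,P)\in\R^m\times V$ such that $\beta$ is a critical point of $P$ of finite multiplicity. Let $\Sigma\subset\mathcal C$ correspond to the degenerate critical points. Both sets are semialgebraic, and the projection $\chi:\mathcal C\to V$ has finite fibres. By Hardt's triviality theorem and the existence of Whitney stratifications \cite[\S\S9.3, 9.7]{BCR}, there is a finite semialgebraic Whitney stratification of $V$, compatible with $V_0^k$ and $W$, such that over each stratum $\chi$ is a trivial finite covering and $\Sigma$ is a union of sheets.

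A map-germ $\Lambda:(\R^{2m},0)\to V$ with $\Lambda(0)\in W$ defines the odd family $G_\Lambda(\beta,\lambda)=\Lambda(\lambda)(\beta)$. Let $\pi_\Lambda$ be the germ at $(0,0)$ of the projection of $\{\partial G_\Lambda/\partial\beta=0\}$ to $\lambda$. For a stratum $X\subset W$, let $\Omega_X$ be the set of $1$-jets at $0$ of maps $\Lambda$ that send $0$ into $X$ and are transverse to $X$ there. It is a semialgebraic manifold, so it has finitely many components.

\smallskip
\emph{Step 3: the topological type of $\pi_\Lambda$ depends only on the component of $\Omega_X$ containing $j^1\Lambda(0)$.} Here the involution is $\beta\mapsto-\beta$ and the critical set is the preimage of $\Sigma$. It suffices to show that the type is locally constant along a smooth family $\Lambda_t$ whose $1$-jets lie in $\Omega_X$.

Near $(\lambda,t)=(0,t_0)$, each $\Lambda_t$ is transverse to all strata, by Whitney regularity. So the stratification pulls back to a Whitney stratification in the variables $(\lambda,t)$, on whose strata $t$ is a submersion. This remains true if we make the curve $\{\lambda=0\}$ a separate stratum. Thom's first isotopy lemma \cite[Chapter II]{GWPL} gives a continuous family of local homeomorphisms $H_t$ of $(\R^{2m},0)$, with $H_{t_0}=\mathrm{id}$, such that each path $t\mapsto\Lambda_t(H_t(\lambda))$ stays in one stratum of $V$.

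Choose $\varepsilon>0$ so that $0$ is the only complex critical point of $\Lambda_{t_0}(0)$ in the ball $|\beta|\le\varepsilon$. Nearby polynomials have no critical points on its boundary, and only critical points of finite multiplicity inside. So the restriction of $\chi$ to $|\beta|<\varepsilon$ is proper over a neighbourhood of $\Lambda_{t_0}(0)$. Since $\chi$ is a covering over each stratum, each of our paths lifts uniquely through each critical point in the ball. A lift stays in the ball, and stays either in $\Sigma$ or outside it. The lifts define bijections $h_t$ covering $H_t$. By uniqueness, these commute with $\beta\mapsto-\beta$.

To prove continuity, let $(\beta_n,\lambda_n)\to(\beta,\lambda)$ be critical points. The graphs of the lifts over the path of $\lambda$ are finitely many disjoint compact arcs. By properness, the graph of the lift through $(\beta_n,\lambda_n)$ lies in any given neighbourhood of their union for large $n$. It is connected, so it lies near the arc that starts at $\beta$. Hence $h_t$ is continuous, and the same argument applies to its inverse.

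\smallskip
\emph{Step 4: comparison with the generating family.} Let $F(\beta,\lambda)$ be the family \eqref{gf}, with $\lambda=(u,q)$ centred at $\xi$. Put $f=F(\cdot,0)$ and $\Gamma(\lambda)=j^kF(\cdot,\lambda)\in V$, and suppose that $P=\Gamma(0)\in W$. We claim that $F$ is fibred $\Rodd$-equivalent to some $G_\Lambda$ with $j^1\Lambda(0)=j^1\Gamma(0)$.

We have $\M^{N-1}\subset I_P$, and hence $f-P\in\M^{k+1}\subset\M^NI_P$. All the germs $P+t(f-P)$ have Jacobian ideal $I_P$. The homotopy method therefore gives an odd $\Phi$ with $f\circ\Phi=P$ and $\Phi\equiv\mathrm{id}$ modulo $\M^N$. Then $F'=F(\Phi(\beta),\lambda)$ is an odd deformation of $P$ whose initial velocities agree with those of $G_\Gamma$ modulo $I_P$.

Let $G^0$ be a miniversal deformation of $P$ with base $Q_P^{odd}$. Up to odd changes of $\beta$ depending on the parameters, the tautological family over $(V,P)$ is induced from $G^0$ by a map $\rho$, and $F'$ is induced from $G^0$ by a map $\psi$. The differentials of these maps at the base points are given by the classes of the initial velocities. So $\rho$ is a submersion and $d\psi=d\rho\circ d\Gamma$ at $0$. Take local coordinates on $V$ of which the first group is $\rho$. Define $\Lambda$ by taking $\psi$ in that group and the components of $\Gamma$ in the others. Then $\rho\circ\Lambda=\psi$ and $j^1\Lambda(0)=j^1\Gamma(0)$, which proves the claim.

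\smallskip
\emph{Step 5: conclusion.} For a generic $L$, each point lies in a chart in which $q\mapsto j^kf_q$ is transverse there to the strata of $V_0^k$. By Step 1 its value lies in a stratum $X\subset W$. The parameters $u$ supply all linear terms, so $\Gamma$ is transverse to $X$ in $V$. By Steps 3 and 4, the topological type of the germ is determined by the component of $\Omega_X$ containing $j^1\Gamma(0)$. This gives the finite list.

If $\tilde S$ is close to $S$, then $q\mapsto j^k\tilde f_q$ meets $X$ at a nearby point, and the corresponding $1$-jet is close to $j^1\Gamma(0)$. It lies in the same component of $\Omega_X$, so the germ at that point has the same topological type. Hence the germ at $\xi$ is topologically stable.
\end{proof}

\end{document}
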